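\documentclass{article}
\title{Sparse subcovers, topological games and Lindel\"of indestructibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}
\newtheorem{corollary}[theorem]{{\bf Corollary}}

\newcommand{\epf}{\hfill$\Box$\par\vspace{0.15in}}
\newcommand{\sone}{{\sf S}_1}
\newcommand{\gone}{{\sf G}_1}
\newcommand{\open}{\mathcal{O}}
\newcommand{\poset}{{\mathbb P}}
\newcommand{\dom}{{\rm dom}}

\begin{document}
\maketitle

\begin{abstract}
Scheepers and Tall characterized the indestructibly Lindel\"of spaces by a game
of length $\omega_1$, and concluded that Rothberger spaces are indestructible.
The conclusion depends on Pawlikowski's theorem about the Rothberger game, whose
known proofs depend in turn on Hurewicz's theorem about the Menger game. We give
a short proof of the whole result, Pawlikowski's theorem included, from the
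definitions. A pigeonhole argument about intervals of integers makes the Menger
game unnecessary.
\end{abstract}

A Lindel\"of space is \emph{indestructibly Lindel\"of} if no countably closed
forcing adds an open cover of it without a countable subcover. Tall \cite{FDT}
isolated this property while studying how far Arhangel'skii's cardinality bound
\cite{arh} extends to spaces with points ${\sf G}_{\delta}$. Scheepers and Tall
\cite{ST} then connected it with games and selection principles: A Lindel\"of
space is indestructible exactly when ONE has no winning strategy in the
Rothberger game of length $\omega_1$, and every Rothberger space is of this kind
(\cite{ST}, Theorem 1 and Corollary 10). We take this connection, which gives
\cite{ST} its title, as the main theorem of that paper. It is Theorem \ref{main}
below.

The proof in \cite{ST} quotes two results. One is the characterization of
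indestructibility by covering trees in \cite{FDT}. The other, which holds the
real difficulty, is Pawlikowski's theorem \cite{JP} that on a Rothberger space
ONE has no winning strategy in the game of length $\omega$. Kada's later
treatment \cite{Kada} also quotes Pawlikowski's theorem. The simplest proof of
that theorem known to us is due to Szewczak and Tsaban \cite{SzT}, and
Mezabarba's versions for lattices \cite{M1,M2} follow the same plan. There are
four steps:
\begin{enumerate}
\item[(i)] Prove Hurewicz's theorem \cite{H25} on the Menger game, by
normalizing ONE's strategy and doing an induction on the levels of its tree.
\item[(ii)] Improve this, by playing on $X\times\omega$, so that TWO covers each
point infinitely often.
\item[(iii)] Convert a strategy for the Rothberger game into one for the Menger
game, and defeat the latter.
\item[(iv)] Reduce TWO's finite selections to single sets by a combinatorial
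lemma.
\end{enumerate}

In Section 1 we prove Theorem \ref{main} without steps (i), (ii) and (iii), and
with no auxiliary game. In place of (iv) we use a lemma of about the same length
(Lemma \ref{sparse}): In a Rothberger space, a sequence of open sets which covers
each point infinitely often has arbitrarily sparse subsequences which still
cover. TWO defeats the given strategy by following such a subsequence. This is
the new part of the paper. We also prove the equivalence for the long game
directly, so that nothing beyond the elements of forcing is quoted, and we
include the cardinality bound of \cite{ST} for spaces on which TWO has a winning
strategy.

In Section 2 we obtain the theorems of \cite{ST} on Rothberger spaces in
countably closed extensions and in Cohen extensions. For Cohen reals one density
argument suffices, and the preservation of the Lindel\"of property, which is
quoted in \cite{ST}, is not needed. In Section 3 two examples mark the limits of
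Lemma \ref{sparse} and Theorem \ref{main}.

\section{Indestructibility and two infinite games}

Throughout, $X$ is a nonempty space with topology $\tau$. No separation axioms
are assumed, and $\open$ is the collection of open covers of $X$. Call $X$ a
\emph{Rothberger space} \cite{Roth} if it satisfies the selection principle
$\sone^{\omega}(\open,\open)$:
\begin{quote}
Given $\mathcal{U}_n\in\open$ for $n<\omega$, there are $U_n\in\mathcal{U}_n$
with $X=\bigcup_{n<\omega}U_n$.
\end{quote}
Taking all the $\mathcal{U}_n$ equal shows that Rothberger spaces are Lindel\"of.

The game $\gone^{\alpha}(\open,\open)$ has innings indexed by the ordinals
$\beta<\alpha$. In inning $\beta$ player ONE presents an open cover and player
TWO picks a member $T_{\beta}$ of it. TWO wins if
$X=\bigcup_{\beta<\alpha}T_{\beta}$, and otherwise ONE wins. A strategy $\sigma$
for ONE assigns an open cover to the sequence of TWO's earlier moves. A
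\emph{position} for $\sigma$ is a sequence $(T_{\beta}:\beta<\gamma)$, with
$\gamma<\alpha$, such that $T_{\beta}\in\sigma((T_{\xi}:\xi<\beta))$ for all
$\beta<\gamma$.

In a generic extension $X$ carries the topology with basis $\tau$. To test the
Lindel\"of or Rothberger property there, it is therefore enough to consider
covers by members of $\tau$. We write $q\le p$ when $q$ is the stronger
condition. Besides the forcing theorem we use the textbook fact that countably
closed forcing adds no new $\omega$-sequences of ground-model sets
(\cite{Kunen}, Chapter VII).

\begin{theorem}[Scheepers-Tall; $(1)\Leftrightarrow(2)$ by Pawlikowski]
\label{main}
Consider the following statements about a Lindel\"of space $X$:
\begin{enumerate}
\item $X$ is a Rothberger space.
\item ONE has no winning strategy in $\gone^{\omega}(\open,\open)$.
\item ONE has no winning strategy in $\gone^{\omega_1}(\open,\open)$.
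\item $X$ is indestructibly Lindel\"of.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Leftrightarrow(4)$. In particular,
every Rothberger space is indestructibly Lindel\"of.
\end{theorem}

Two of the implications are immediate. If a sequence of covers witnesses the
failure of (1), then ONE wins by playing these covers in order. Thus
$(2)\Rightarrow(1)$. A winning strategy for ONE in the long game, restricted to
the first $\omega$ innings, wins the short game. Thus $(2)\Rightarrow(3)$.

\begin{center}{\bf Sparse subcovers}\end{center}

Covers by finite intersections, as in the next proof, come from Pawlikowski's
lemma for step (iv); see \cite{SzT}, Lemma 6. What we add is the spacing of the
indices. A similar count of $2k+1$ intervals occurs in Blass's proof
(\cite{Blass}, Section 5) of Bartoszy\'nski's characterization \cite{Bart} of the
covering number for category.

\begin{lemma}\label{sparse}
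Let $X$ be a Rothberger space, and let $(V_n:n<\omega)$ be open sets such that
each point of $X$ is in $V_n$ for infinitely many $n$. For each strictly
increasing $g:\omega\rightarrow\omega$ there are $n_0<n_1<\cdots$ such that
\[
  X=\bigcup_{k<\omega}V_{n_k}
  \quad\mbox{and}\quad g(n_k)<n_{k+1}\mbox{ for all }k.
\]
\end{lemma}
{\bf Proof:} Let $J_n$ be the interval $[n,g(n)]$. If $J_n$ meets $J_m$, then
$J_n$ contains an endpoint of $J_m$: It contains $m$ if $n\le m$, and it contains
$g(m)$ if $n>m$.

Call $A\subseteq\omega$ \emph{sparse} if the intervals $J_n$, $n\in A$, are
pairwise disjoint. An infinite subset of $\omega$ has sparse subsets of every
finite size. Hence for each $k$
\[
  \Bigl\{\bigcap_{n\in A}V_n:\ A\mbox{ is sparse and }|A|=2k+1\Bigr\}
\]
is an open cover of $X$. By the Rothberger property choose sparse sets $A_k$ with
$|A_k|=2k+1$ such that the sets $\bigcap_{n\in A_k}V_n$, $k<\omega$, cover $X$.

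Now choose $m_k\in A_k$ recursively. The intervals $J_{m_i}$, $i<k$, have at most
$2k$ endpoints, so one of the $2k+1$ disjoint intervals $J_n$, $n\in A_k$,
contains none of these endpoints. Let this be $J_{m_k}$. By the first paragraph
it is disjoint from each $J_{m_i}$ with $i<k$. Thus $\{m_k:k<\omega\}$ is
infinite and sparse. The sets $V_{m_k}$ cover $X$, since
$V_{m_k}\supseteq\bigcap_{n\in A_k}V_n$. Let $(n_k:k<\omega)$ list
$\{m_k:k<\omega\}$ in increasing order.
\epf

\begin{center}{\bf The game of length $\omega$}\end{center}

\noindent{\bf Proof of $(1)\Rightarrow(2)$:} Let $\sigma$ be a strategy for ONE.
By confining TWO to countable subcovers we may assume that all of ONE's moves are
countable. Then there are only countably many positions. List them as
$s_0,\,s_1,\,\cdots$, with $s_0$ the empty position. For each $n$ the family
\[
  \mathcal{V}_n=\{U_0\cap\cdots\cap U_n:\ U_i\in\sigma(s_i)\mbox{ for }i\le n\}
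\]
is an open cover of $X$. Split $\omega$ into infinitely many infinite sets, and
use the Rothberger property along each of them. This gives sets
$V_n\in\mathcal{V}_n$ such that each point is in $V_n$ for infinitely many $n$.

For each $i\le n$ fix a member of $\sigma(s_i)$ which includes $V_n$. Playing it
at $s_i$ leads to another position on the list. For each $n$ only $n+1$ positions
arise in this way, so there is a strictly increasing
$g:\omega\rightarrow\omega$ such that:
\begin{quote}
$(*)$ At a position $s_i$ with $i\le n$, TWO has a move which includes $V_n$ and
leads to a position $s_j$ with $j\le g(n)$.
\end{quote}

Take $n_0<n_1<\cdots$ from Lemma \ref{sparse}. Suppose that inning $k$ begins at
a position $s_i$ with $i\le n_k$, as is the case for $k=0$. By $(*)$ TWO can play
a set which includes $V_{n_k}$ so that inning $k+1$ begins at a position $s_j$
with $j\le g(n_k)<n_{k+1}$. So TWO can do this in every inning. Since the sets
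$V_{n_k}$ cover $X$, TWO wins the resulting play, and $\sigma$ is not a winning
strategy.
\epf

\begin{center}{\bf The game of length $\omega_1$}\end{center}

The remaining equivalence is in substance Theorem 3 of \cite{FDT}, which draws on
work of Shelah, with strategies in place of covering trees. The implication
$(3)\Rightarrow(4)$ is also a special case of Theorem 4.1 of \cite{Kada}.

\medskip
\noindent{\bf Proof of $(3)\Rightarrow(4)$:} Suppose that $\poset$ is countably
closed and that $p_0\in\poset$ forces $\dot{\mathcal{U}}\subseteq\check{\tau}$ to
be a cover of $X$ with no countable subcover. For $q\le p_0$ put
\[
  W_q=\bigcup\{U\in\tau:\ q\Vdash\check{U}\in\dot{\mathcal{U}}\}.
\]
These open sets grow as $q$ is strengthened. For each $q\le p_0$ the family
$\{W_r:r\le q\}$ covers $X$, because $q$ forces that $\dot{\mathcal{U}}$ does.
Also $W_q\neq X$: Otherwise, as $X$ is Lindel\"of, countably many of the sets
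which $q$ forces into $\dot{\mathcal{U}}$ would cover $X$.

ONE builds a descending sequence $(p_{\alpha}:\alpha<\omega_1)$ during the game,
making all choices by a fixed well-ordering of $\poset$. In inning $\alpha$ ONE
plays $\{W_r:r\le p_{\alpha}\}$, and then takes $p_{\alpha+1}\le p_{\alpha}$ such
that TWO's answer is $W_{p_{\alpha+1}}$. At a limit $\alpha$ ONE takes for
$p_{\alpha}$ a lower bound of the earlier conditions.

TWO's moves before inning $\alpha$ are all included in $W_{p_{\alpha}}\neq X$.
Thus no countable set of TWO's moves covers $X$. Since $X$ is Lindel\"of, neither
does the set of all of TWO's moves. So this is a winning strategy for ONE.
\epf

\noindent{\bf Proof of $(4)\Rightarrow(3)$:} Suppose that $\sigma$ is a winning
strategy for ONE. Let $\poset$ be the set of positions for $\sigma$, with
$q\le p$ when $p$ is an initial segment of $q$. The union of a countable chain of
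positions is a position, so $\poset$ is countably closed.

Let $G$ be $\poset$-generic, and let $\mathcal{U}$ consist of the open sets which
occur in members of $G$. For each $x\in X$, any position can be extended by a
move containing $x$. By genericity $\mathcal{U}$ covers $X$. Suppose that
$\mathcal{U}$ has a countable subcover, and choose $p_n\in G$, $n<\omega$, such
that each member of this subcover occurs in some $p_n$. The sequence
$(p_n:n<\omega)$ is in the ground model, and its terms are pairwise comparable.
So their union is a ground-model position at which TWO has already covered $X$.
Any play according to $\sigma$ which continues this position is won by TWO, a
contradiction. Thus $X$ is not Lindel\"of in the extension.
\epf

This completes the proof of Theorem \ref{main}.

\begin{center}{\bf When TWO can win the long game}\end{center}

For completeness we add Theorem 2 of \cite{ST}, which applies the long game to
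the cardinality problem. The idea is Galvin's \cite{FG}, as in \cite{ST}. We only
rearrange the argument as a coding of points.

\begin{theorem}[Scheepers-Tall]\label{cardinality}
A space with points ${\sf G}_{\delta}$ on which TWO has a winning strategy in
$\gone^{\omega_1}(\open,\open)$ has at most $2^{\aleph_0}$ points.
\end{theorem}
{\bf Proof:} Let $F$ be such a strategy. For each $x\in X$ write
$\{x\}=\bigcap_{n<\omega}U_n(x)$ with each $U_n(x)$ open. Given a sequence $s$ of
open covers, of countable length, call an open set an \emph{answer at $s$} if it
is $F(s\frown(\mathcal{U}))$ for some $\mathcal{U}\in\open$. The open sets which
are not answers at $s$ do not cover $X$, since $F$ would have to pick a member of
that cover. So fix a point $y_s$ all of whose open neighborhoods are answers at
$s$, and fix covers $\mathcal{U}_{s,n}$ with
$F(s\frown(\mathcal{U}_{s,n}))=U_n(y_s)$.

Given $x\in X$, let ONE play against $F$ as follows. If $s$ is the sequence of
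ONE's earlier moves and $y_s\neq x$, then ONE plays $\mathcal{U}_{s,n}$ for the
least $n$ with $x\notin U_n(y_s)$. TWO's answer misses $x$. As $F$ is winning,
this cannot go on for $\omega_1$ innings, so $y_s=x$ at some countable stage. The
sequence of numbers $n$ used before that stage determines $s$ by recursion, and
hence determines $x$. Thus
$|X|\le|\bigcup_{\alpha<\omega_1}{}^{\alpha}\omega|=2^{\aleph_0}$.
\epf

\section{Forcing and the Rothberger property}

\begin{center}{\bf Countably closed extensions}\end{center}

The next statement follows from Theorem \ref{main} as in Section 2 of \cite{ST}.

\begin{corollary}[Scheepers-Tall]\label{closed}
Let $G$ be generic for a countably closed partial order. Then $X$ is a Rothberger
space in $V$ if, and only if, it is one in $V[G]$.
\end{corollary}
{\bf Proof:} If $X$ is Rothberger in $V$, then by Theorem \ref{main} it is
Lindel\"of in $V[G]$. So in $V[G]$ we need only consider sequences of covers
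$\{U^n_m:m<\omega\}\subseteq\tau$, $n<\omega$. The array $(U^n_m:n,\,m<\omega)$
belongs to $V$, and we make the selection there. Conversely, a selection made in
$V[G]$ from a ground-model sequence of covers is an $\omega$-sequence of
ground-model sets, and so belongs to $V$.
\epf

\begin{center}{\bf Cohen extensions}\end{center}

Let ${\sf Fn}(A,\omega)$ be the set of finite partial functions from $A$ to
$\omega$, ordered by reverse inclusion. For infinite $\kappa$, forcing with
${\sf Fn}(\kappa,\omega)$ adds $\kappa$ Cohen reals. As in Theorem 11 of
\cite{ST}, we let a fresh Cohen real make the selection. Restricting a condition
to a countable set closed under witnesses is familiar from the elementary
submodel and strong properness arguments of \cite{Dow} and \cite{GH}. The two
devices also appear together in the proof of a lemma of Gilton and Neeman given
in Section 3 of \cite{LM}.

\begin{theorem}[Scheepers-Tall]\label{cohen}
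If $X$ is Lindel\"of and $\kappa$ is uncountable, then
${\sf Fn}(\kappa,\omega)$ forces that $X$ is a Rothberger space.
\end{theorem}
{\bf Proof:} Let $\dot{\mathcal{U}}_n$, $n<\omega$, be names which every
condition forces to be covers of $X$ by members of $\tau$. For a condition $p$
and $n<\omega$, consider the pairs $(r,U)$ with $r\le p$, $U\in\tau$ and
$r\Vdash\check{U}\in\dot{\mathcal{U}}_n$. Their second coordinates cover $X$.
Choose a countable set $C(p,n)$ of such pairs whose second coordinates still
cover $X$.

A countable set supports only countably many conditions. So, closing off in
$\omega$ steps, we find a countable $A\subseteq\kappa$ such that
$\dom(r)\subseteq A$ whenever $p\in{\sf Fn}(A,\omega)$, $n<\omega$ and
$(r,U)\in C(p,n)$. List the second coordinates of all these pairs as
$(U_j:j<\omega)$. Choose distinct $\alpha_n\in\kappa\setminus A$, $n<\omega$, and
let $\dot{c}$ name the generic function from $\kappa$ to $\omega$.

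\medskip
\noindent{\bf Claim:} For each $x\in X$ and each condition $p$ there are
$q\le p$ and $n<\omega$ such that
$q\Vdash\check{x}\in U_{\dot{c}(\alpha_n)}\in\dot{\mathcal{U}}_n$.

\noindent{\bf Proof of the Claim:} Choose $n$ with $\alpha_n\notin\dom(p)$. Then
choose $(r,U_j)\in C(p\lceil_A,n)$ with $x\in U_j$. Since $r$ extends
$p\lceil_A$ and $\dom(r)\subseteq A$, the set
\[
  q=p\cup r\cup\{(\alpha_n,j)\}
\]
is a condition. It forces both $\dot{c}(\alpha_n)=j$ and
$\check{U}_j\in\dot{\mathcal{U}}_n$. This proves the Claim.

\medskip
In the extension, select $U_{c(\alpha_n)}$ from $\mathcal{U}_n$ if it belongs to
$\mathcal{U}_n$, and otherwise select any member of $\mathcal{U}_n$. By the Claim
and genericity the selected sets cover $X$.
\epf

\begin{corollary}[Dow, \cite{Dow}]\label{dow}
Each ground-model Lindel\"of space is indestructibly Lindel\"of in an extension
by uncountably many Cohen reals.
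\end{corollary}
{\bf Proof:} Use Theorem \ref{cohen}, and then Theorem \ref{main} in the
extension.
\epf

\section{Examples}

\noindent{\bf Example 1} The Cantor space:

Compactness cannot replace the Rothberger property in Lemma \ref{sparse}. In
${}^{\omega}2$ put $V_{2m+i}=\{x:x(m)=i\}$ for $m<\omega$ and $i<2$, and let
$g(n)=n+1$. Each point is in infinitely many $V_n$. Suppose that
$g(n_k)<n_{k+1}$ for all $k$. Then for each $m$ there is an $x(m)<2$ such that
$2m+x(m)$ is none of the $n_k$. The resulting point $x$ is in no $V_{n_k}$.

\medskip
\noindent{\bf Example 2} The real line:

As is well known (see \cite{DG}), the implication $(2)\Rightarrow(3)$ of Theorem
\ref{main} cannot be reversed. On ${\mathbb R}$, ONE wins the short game by
offering in inning $n$ the open intervals of length $2^{-n}$. TWO wins the long
game by covering a new point in each inning for as long as one remains, because a
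second countable space has no strictly increasing $\omega_1$-sequence of open
sets.

\begin{thebibliography}{99}

\bibitem{arh} A.V. Arhangel'skii, \emph{On the cardinality of bicompacta
satisfying the first axiom of countability}, Soviet Math. Dokl. 10 (1969),
951--955.

\bibitem{Bart} T. Bartoszy\'nski, \emph{Combinatorial aspects of measure and
category}, Fund. Math. 127 (1987), 225--239.

\bibitem{Blass} A. Blass, \emph{Combinatorial cardinal characteristics of the
continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{DG} P. Daniels and G. Gruenhage, \emph{The point-open type of subsets of
the reals}, Topology Appl. 37 (1990), 53--64.

\bibitem{Dow} A. Dow, \emph{Two applications of reflection and forcing to
topology}, in: General Topology and its Relations to Modern Analysis and Algebra
VI, Heldermann, 1988, 155--172.

\bibitem{FG} F. Galvin, \emph{Indeterminacy of point-open games}, Bull. Acad.
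Polon. Sci. 26 (1978), 445--449.

\bibitem{GH} T. Gilton and J. Holshouser, \emph{Preservation of topological
properties by strongly proper forcings}, arXiv:2408.02495.

\bibitem{H25} W. Hurewicz, \emph{\"Uber eine Verallgemeinerung des Borelschen
Theorems}, Math. Z. 24 (1925), 401--421.

\bibitem{Kada} M. Kada, \emph{Preserving the Lindel\"of property under forcing
extensions}, arXiv:1002.0894.

\bibitem{Kunen} K. Kunen, \emph{Set Theory: An Introduction to Independence
Proofs}, North-Holland, 1980.

\bibitem{LM} C. Lambie-Hanson and P. Marun, \emph{Preservation of some
topological properties under forcing}, arXiv:2601.07624.

\bibitem{M1} R.M. Mezabarba, \emph{Pointless proofs of the Menger and Rothberger
games}, arXiv:2102.12901.

\bibitem{M2} R.M. Mezabarba, \emph{Primeless proofs of the Menger and Rothberger
games}, arXiv:2609.28780.

\bibitem{JP} J. Pawlikowski, \emph{Undetermined sets of point-open games}, Fund.
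Math. 144 (1994), 279--285.

\bibitem{Roth} F. Rothberger, \emph{Eine Versch\"arfung der Eigenschaft C}, Fund.
Math. 30 (1938), 50--55.

\bibitem{ST} M. Scheepers and F.D. Tall, \emph{Lindel\"of indestructibility,
topological games and selection principles}, Fund. Math. 210 (2010), 1--46;
arXiv:0902.1944.

\bibitem{SzT} P. Szewczak and B. Tsaban, \emph{Conceptual proofs of the Menger
and Rothberger games}, Topology Appl. 272 (2020); arXiv:1904.02736.

\bibitem{FDT} F.D. Tall, \emph{On the cardinality of Lindel\"of spaces with
points $G_{\delta}$}, Topology Appl. 63 (1995), 21--38.

\end{thebibliography}
\end{document}
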